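\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Shrink}{\textsf{Shrink}}
\newcommand{\Ranexp}{\RR_{\mathrm{an,exp}}}
\newcommand{\stepbox}[1]{\par\medskip\noindent\fbox{\parbox{0.96\textwidth}{#1}}\par\medskip}

\title{The Combiner Problem of the MapReduce Framework: A Geometric Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Combiner Problem of the MapReduce Framework}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In MapReduce, a \emph{combiner} summarizes parts of the input before they are sent to the \emph{reducer}. The platform merges the summaries in an arbitrary order, so only a commutative reducer can have a combiner. The \emph{combiner problem} asks whether commutativity is also sufficient, with small summaries and fast merges. We show that it is, for every single-pass reducer with a fixed number of variables over linear integer arithmetic, real arithmetic, or any o-minimal expansion of the real field. The guards are unrestricted. A summary is a list of records with integer multiplicities, which the unmodified reducer reads. Over the integers, $O(1)$ records and $O(1)$ arithmetic operations per merge suffice. The same bounds hold over the real field if a merge may solve equations involving integrals of algebraic functions, and they fail for purely algebraic merges. In each domain, with its own operations, $n$ inputs can be summarized by $O(\log n)$ records with merges in $O(\log n)$ steps, or by $O(1)$ records with merges in $O(n^\varepsilon)$ steps. For linear integer arithmetic and for real arithmetic, a combiner can be computed from the code of the reducer, although commutativity is undecidable. The proof slides records along the level sets of the reducer until they collide.
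\end{abstract}

\section{Introduction}

MapReduce~\cite{DG04} programs spend much of their time moving data. The mappers emit key-value pairs, all values with the same key travel to one \emph{reducer}, and the reducer scans them to produce an output. The standard way to cut this traffic is a \emph{combiner}, which summarizes values where they arise and merges summaries on the way. Take a reducer that returns the average of its inputs. A machine holding $3,4,8$ may send ``$5$, three times'' instead, and two such messages are merged by a weighted mean. The reducer cannot tell the difference. The platform decides which summaries are merged and in what order. Hence a combiner can exist only if the reducer is \emph{commutative}, that is, if permuting the inputs never changes its output.

Commutativity is undecidable in general~\cite{CHSW15}. Chen, Song and Wu~\cite{CSW16} decided it for a class of linear integer programs whose accumulators do not occur in guards. But a proof of commutativity does not supply a combiner. The state of a commutative reducer may depend on the order of the inputs, and its code only says how to absorb one value. The known general constructions merge two states by searching for an entire input list that leads to one of them~\cite{Gib96,FMSSS10}. Synthesis tools find fast merges for many programs, but their guarantees need further hypotheses. This leaves the \emph{combiner problem}: does commutativity alone guarantee small summaries and fast merges?

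\smallskip
\noindent\emph{Contributions.}
We answer this question positively for reducers over \emph{tame domains}. These are linear integer arithmetic and the o-minimal expansions of the real field, such as the reals with multiplication, division, roots, $\exp$ and $\log$. The inputs may be records with several fields, and guards may test accumulators freely. Every commutative reducer of this kind has combiners with the following bounds for $n$ inputs and arbitrary merge orders (Theorems~\ref{thm:main} and~\ref{thm:const}).

\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Domain & Summary size & Steps per merge & Operations on data\\
\hline
any tame domain & $O(\log n)$ & $O(\log n)$ & definable in the domain\\
any tame domain & $O(1)$ & $O(n^\varepsilon)$ & definable in the domain\\
$(\ZZ,+,<)$ & $O(1)$ & $O(1)$ & also $\times$ and division\\
$(\RR,+,\times,<)$ & $O(1)$ & $O(1)$ & definable with integrals\\
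\hline
\end{tabular}
\end{center}

\noindent The second row assumes that a bound $n$ on the input length is known. For linear integer arithmetic and real arithmetic we also obtain a complete synthesis procedure. It always terminates, and its result is correct whenever the reducer has any combiner at all (Corollary~\ref{cor:synth}).

The idea is to forget the states of the reducer and work on its inputs. A reducer with $k$ variables cannot remember $k+1$ records. So a typical tuple of $k+1$ records can be deformed without changing the state. By commutativity, the deformation may be applied to any $k+1$ records of any input. We show how to schedule these deformations so that all records pile up on a bounded number of points (Section~\ref{sec:shrink}). For constant-time merges over the reals, we show that with enough copies of each record, the only local obstructions to deforming them are sums of one-variable integrals (Section~\ref{sec:const}).

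Two further results follow (Section~\ref{sec:ext}). Commutative reducers are determined by their outputs on inputs with boundedly many distinct records. Moreover, a symmetric function of numbers either admits no definable compression of its input at all, or admits compression to constant size.

\smallskip
\noindent\emph{Related work.}
The decidability result of~\cite{CSW16} was extended to arbitrary control flow over the rationals in~\cite{CLTW17}. These papers do not construct combiners. The closest result to ours is due to Feldman et al.~\cite{FMSSS10}. They simulate any symmetric streaming algorithm by mergeable summaries with the same communication and squared space, but with merges of superpolynomial time. Proposition~\ref{prop:comp} uses their exchange argument. Their model allows arbitrary transitions on polylogarithmically many bits, and we do not settle the running time in that model.

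Liu et al.~\cite{LZZ14} give a necessary and sufficient condition for partial aggregation of a reducer's state, together with synthesis methods. The third homomorphism theorem~\cite{Gib96} yields a fast merge when every state is reached by an input of bounded length~\cite{MMM07,FN17}. This already fails for counting. Our result shows that for commutative reducers a bounded number of \emph{runs} of equal records always suffices to reproduce the behaviour. Farzan and Nicolet~\cite{FN17} also search for auxiliary accumulators, and the calculus of Wang et al.~\cite{WFZ25} is complete relative to a synthesis oracle.

Mergeable summaries~\cite{ACH12} and exact coresets~\cite{JMF19} have been designed for many specific functions. Bounded support is the conclusion of Carath\'eodory's theorem and of the degree principle for symmetric polynomials~\cite{Tim03,GRW16}. Those results start from an expression of the function through sums, which we do not have. We borrow three techniques. Lemma~\ref{lem:box} is a weak form of the strong Erd\H{o}s--Hajnal property~\cite{APP05,CS18}. The levels in Proposition~\ref{prop:levels} follow Bentley and Saxe~\cite{BS80}. Lemma~\ref{lem:weighted} uses orbits of vector fields as in control theory~\cite{Sus73}.

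\smallskip
Section~\ref{sec:prel} collects the facts we use about tame domains. Sections~\ref{sec:lang} and~\ref{sec:comb} define reducers and combiners. Section~\ref{sec:main} gives the construction, Section~\ref{sec:ext} treats extensions and limits, and Section~\ref{sec:concl} concludes. Proofs missing from the main text are in the appendix.

\section{Preliminaries}\label{sec:prel}

We write $[n]$ for $\{1,\dots,n\}$. Let $K$ be $\ZZ$ or $\RR$. A \emph{record} is an element of $K^e$, and a \emph{data word} is a finite sequence of records. The word $x^m$ consists of $m$ copies of $x$. The \emph{bounding box} of a word is given by the minimum and maximum of each of the $e$ fields.

A \emph{tame domain} is either $(\ZZ,+,<)$ or an o-minimal expansion of $(\RR,+,\times,<)$. O-minimality means that every first-order definable subset of $\RR$ is a finite union of points and intervals. One example is the real field, whose definable sets are the \emph{semialgebraic} sets. Another is its expansion $\Ranexp$ by $\exp$ and the restricted analytic functions~\cite{DM94}. Definitions may use constants from $K$. A family of sets $C(c)$ is definable if $\{(c,x)\mid x\in C(c)\}$ is. We use the following known facts.

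\begin{description}
\item[(F1)] \emph{Choice.} For a definable family $C(c)$, some definable function picks an element of each nonempty $C(c)$. Over $\RR$ see~\cite{vdD98}. Over $\ZZ$, take the least element in a definable well-order.

\item[(F2)] \emph{Cells over $\RR$}~\cite{vdD98}. A definable subset of $\RR^p\times\RR^r$ has a finite partition into definable \emph{cells}. The nonempty fibres of a cell over $\RR^p$ are connected, and they are either all open or all have empty interior. Hence the members of a definable family have boundedly many connected components, and these are uniformly definable. A finite union of definable images of subsets of $\RR^{r-1}$ has empty interior in $\RR^r$. In the semialgebraic case, the cells can be chosen so that finitely many given definable functions are analytic on each~\cite{BCR98}.

\item[(F3)] \emph{Linearity over $\ZZ$}~\cite{Clu03}. Definable sets are Boolean combinations of linear inequalities and congruences. A definable function is affine, with rational coefficients, on each part of a finite definable partition.

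\item[(F4)] \emph{Distality} (\cite{CS15}, see~\cite[Section 2.3]{CS18}). Let $V_1,\dots,V_s\subseteq K^e\times K^p$ be definable. There are a definable family $C(c)\subseteq K^e$ and a nondecreasing function $\gamma$ with this property. For each finite $T\subseteq K^p$, the space $K^e$ is covered by at most $\gamma(|T|)$ members of the family, each contained in or disjoint from each set $\{x\mid (x,z)\in V_\ell\}$, where $z\in T$ and $\ell\in[s]$.

\item[(F5)] \emph{Integrals}~\cite{CLR00,CM11}. If $f(z,t)$ is semialgebraic and integrable in $t$ for every $z$, then $z\mapsto\int f(z,t)\,dt$ is definable in $\Ranexp$.
\end{description}

\section{Language for Reducers}\label{sec:lang}

A reducer program makes one pass over its input. Between two \texttt{next} statements it executes loop-free code. The assignments and guards are arbitrary definable functions and predicates of the variables and the current record \texttt{cur}. Storing the program location in a variable gives the following form.

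\begin{definition}
A \emph{reducer} is a triple $\Red=(\delta,s_0,\mathit{out})$, where $\delta:K^k\times K^e\to K^k$ is definable, $s_0\in K^k$, and $\mathit{out}$ is any function on $K^k$. Its output on $w$ is $\Red(w)=\mathit{out}(\delta^*(s_0,w))$, where $\delta^*$ extends $\delta$ to words. It is \emph{commutative} if $\Red(w)=\Red(w')$ whenever $w'$ is a permutation of $w$.
\end{definition}

This includes the programs and the streaming numerical transducers of~\cite{CSW16}. Fig.~\ref{fig:ex} shows three commutative reducers outside that language. The first tests an accumulator, and its final state depends on the order of the inputs. The second computes the standard deviation with nonlinear updates. The third computes $\log\sum_i\exp(x_i)$.

\begin{figure}
\small
\begin{verbatim}
budget{ loop{ if (cur>0 && sum<=limit){sum+=cur; cnt+=1;}
              next;}
        ret (sum<=limit ? cnt : -1);}

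SD{ n:=0; avg:=0; s:=0;
    loop{n+=1; d:=cur-avg; avg+=d/n; s+=d*(cur-avg); next;}
    ret SQRT(s/n);}

LSE{ m:=cur; s:=1; next;
     loop{u:=MAX(m,cur); s:=s*EXP(m-u)+EXP(cur-u); m:=u; next;}
     ret m+LOG(s);}
\end{verbatim}
\caption{Commutative reducers over three tame domains}\label{fig:ex}
\end{figure}

All constants below, including those in $O(\cdot)$, depend only on $\delta$. In particular, the results apply to each commutative pass of a multi-pass program, since the results of earlier passes enter through $s_0$.

\section{Combiners}\label{sec:comb}

An \emph{entry} is a pair $(x,m)$ of a record and a positive integer. A \emph{summary} is a list $L=(x_1,m_1)\dots(x_d,m_d)$ of entries, and it represents the word $x_1^{m_1}\cdots x_d^{m_d}$. Its \emph{size} is $d$ and its \emph{weight} is $\|L\|=\sum_i m_i$. The $x_i$ need not be distinct and need not occur in the input. We often identify a summary with the word it represents.

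\begin{definition}
A \emph{combiner} for $\Red$ is a binary \emph{merge} operation on summaries with the following property. Let $w=x_1\cdots x_n$. If the summaries $(x_1,1),\dots,(x_n,1)$ are placed in any order at the leaves of any binary tree and merged towards the root, the result $L$ satisfies $\Red(L)=\Red(w)$.
\end{definition}

A word and its permutations have the same merge trees, so a reducer with a combiner is commutative. We measure time in \emph{steps}. A step evaluates one of finitely many fixed definable functions or predicates, or performs an arithmetic operation on integer counters. Over $\ZZ$, a definable function is evaluated by boundedly many additions, comparisons and divisions by constants. Over the real field, it is evaluated by boundedly many field operations, comparisons and root extractions from polynomials of bounded degree.

We now reduce the combiner problem to a problem about a single map. A \emph{compressor} is a definable map
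\[
\Phi:P\times(K^e)^r\to K^{r-1},
\]
where $P=K^p$ is a parameter space. We write $\Phi_a$ for $\Phi(a,\cdot)$. A \emph{move} permutes a word, or replaces a factor $u$ of length $r$ by a word $u'$ of length $r$ with $\Phi_a(u')=\Phi_a(u)$. We write $w\approx_a w'$ if finitely many moves lead from $w$ to $w'$. This relation is a congruence, and it preserves length.

\begin{proposition}\label{prop:comp}
From a reducer $\Red$ one can define a compressor such that $w\approx_{s_0}w'$ implies that $w$ and $w'$ have the same bounding box and, if $\Red$ is commutative, that $\Red(w)=\Red(w')$.
\end{proposition}

\begin{proof}
Let $r=k+2e+1$, and let $\Phi_a(u)$ consist of $\delta^*(a,u)$ and the bounding box of $u$. Moves preserve bounding boxes. If $\Red$ is commutative and $\Phi_{s_0}(u)=\Phi_{s_0}(u')$, then
$\Red(w_1uw_2)=\Red(uw_1w_2)=\Red(u'w_1w_2)=\Red(w_1u'w_2)$. \qed
\end{proof}

A \emph{shrinking procedure with threshold $N\ge2$} for $\Phi$ takes $a\in P$ and a summary $L$ of size $N$. It returns a summary $L'\approx_aL$ of size less than $N$. Given such a procedure, we can merge two summaries by concatenating them and shrinking until fewer than $N$ entries remain. If shrinking takes time linear in the weight, it pays to write the multiplicities in base $B$ and to shrink each digit position separately.

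\begin{proposition}\label{prop:levels}
Let $\Red$ be commutative. Suppose that its compressor has a shrinking procedure with threshold $N$ that takes $O(\|L\|)$ steps. Then for each integer $B\ge2$, $\Red$ has a combiner in which a summary of weight $n$ has size at most $N(1+\log_Bn)$ and is produced by a merge of $O(\min(n,B)(1+\log_Bn))$ steps. A whole merge tree takes $O(nB)$ steps.
\end{proposition}

\section{Construction of Combiners}\label{sec:main}

We prove our main results by constructing shrinking procedures. Section~\ref{sec:tracks} finds segments along which records can be moved. Section~\ref{sec:shrink} schedules the moves, and Section~\ref{sec:const} performs many moves at once.

\begin{theorem}\label{thm:main}
Let $\Red$ be a commutative reducer over a tame domain.
\begin{enumerate}
\item $\Red$ has a combiner with summaries of size $O(1)$ and merges of $O(n)$ steps, where $n$ is the number of records summarized.
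\item For each integer $B\ge 2$, $\Red$ has a combiner with summaries of size $O(1+\log_Bn)$ and merges of $O(B(1+\log_Bn))$ steps. A whole merge tree takes $O(nB)$ steps.
\end{enumerate}
All records of a summary lie in the bounding box of the records summarized.
\end{theorem}

The choice $B=2$ gives logarithmic size, logarithmic merge time and linear total work. For inputs of length at most $n$ and fixed $\varepsilon>0$, the choice $B=1+\lceil n^\varepsilon\rceil$ gives constant size and merge time $O(n^\varepsilon)$.

\begin{theorem}\label{thm:const}
A commutative reducer has a combiner with summaries of size $O(1)$ and merges of $O(1)$ steps in each of the following cases.
\begin{enumerate}
\item The reducer is over $(\ZZ,+,<)$, and multiplication and integer division of data values count as steps. All numbers used by the combiner have $O(\log n+\log W)$ bits, where $W\ge2$ bounds the absolute values in the input and in $s_0$.
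\item The reducer is over the real field, and the steps are definable in the expansion of that field by finitely many parametric integrals of semialgebraic functions.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:synth}
Given a formula for $\delta$ over $(\ZZ,+,<)$, or over the real field with rational coefficients, one can compute the merge programs of Theorem~\ref{thm:main} and, over $\ZZ$, of Theorem~\ref{thm:const}(1). Each is a combiner if and only if the reducer is commutative.
\end{corollary}

\begin{remark}
The constants in our proof are very large, and arithmetic is exact. The reducer still reads the final summary run by run, which may take $n$ steps. This cannot be avoided in general. The real reducer that returns $x^{2^n}$ on $n$ copies of $x$, and $0$ on other words, is commutative, and the degree of its output forces $\Omega(n)$ semialgebraic steps. Thus everything in a commutative reducer can be distributed except for iterating it on boundedly many constant runs.
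\end{remark}

\subsection{Sliding records along tracks}\label{sec:tracks}

Fix a compressor $\Phi$ with $e\ge1$. We write a record as $(y,t)$ with $y\in K^{e-1}$ and $t\in K$. For the moment only the last field $t$ will change.

Over $\RR$, a \emph{track} is a set $\{y\}\times[\alpha,\beta]$ with $\alpha\le\beta$. Its \emph{ends} are $(y,\alpha)$ and $(y,\beta)$. Over $\ZZ$, the notions depend on two positive integers $q$ and $\Delta$. A track is a set $\{y\}\times\{\alpha,\alpha+q,\dots,\beta\}$, and its ends are its $\Delta$ lowest and $\Delta$ highest members.

A tuple of tracks $(J_1,\dots,J_r)$ is \emph{slidable} for $a$ if for every $p\in\prod_jJ_j$ there is $p'\in\prod_jJ_j$ such that $\Phi_a(p')=\Phi_a(p)$ and $p'_j$ is an end of $J_j$ for some $j$.

\begin{example}\label{ex:range}
Let $K=\RR$, $e=1$, $r=4$, and let $\Phi$ return the minimum, maximum and sum of four numbers. The tuple $([0,5],[10,20],[30,40],[50,60])$ is slidable. Indeed, we can raise the second number and lower the third by the same amount until one of them reaches an end.
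\end{example}

\begin{lemma}\label{lem:slide}
There is a finite definable partition of $P\times(K^e)^r$, and over $\ZZ$ a number $\Delta$, such that $(J_1,\dots,J_r)$ is slidable for $a$ whenever $\{a\}\times\prod_jJ_j$ lies in one part. Over $\ZZ$ this holds for every $q$.
\end{lemma}

\begin{proof}
For $\bar y=(y_1,\dots,y_r)$ and $t\in K^r$, put
\[
\varphi_{a,\bar y}(t)=\Phi_a((y_1,t_1),\dots,(y_r,t_r)).
\]
We identify a product of tracks over $\bar y$ with a box $Q\subseteq K^r$.

\emph{Case $K=\ZZ$.} By (F3), take a partition on whose parts $\Phi$ is affine. On each part, the coefficients of $t_1,\dots,t_r$ form a rational matrix with $r-1$ rows. Choose a nonzero integer vector $v$ in its kernel. Let $\Delta$ bound the absolute values of the coordinates of all these vectors. If no coordinate of $p\in Q$ is an end, then $p+qv\in Q$, and $\varphi_{a,\bar y}$ has the same value there. As $Q$ is finite, repeating this brings some coordinate to an end.

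\emph{Case $K=\RR$.} Partition $\{(a,\bar y,z,t)\mid\varphi_{a,\bar y}(t)=z\}$ into cells. By (F1), choose definably a point $g_i(a,\bar y,z)\in\RR^r$ in each nonempty fibre of the $i$-th cell. Let $Z$ be the set of all triples $(a,\bar y,g_i(a,\bar y,z))$. Since $z$ ranges over $\RR^{r-1}$, each fibre $Z_{a,\bar y}$ has empty interior by (F2). We take the partition into $Z$ and its complement.

If $Q\subseteq Z_{a,\bar y}$, some track is a single point, and $p'=p$ will do. Suppose $Q$ is disjoint from $Z_{a,\bar y}$. The point $p$ lies in a fibre of some cell. This fibre is connected, $\varphi_{a,\bar y}$ is constant on it, and it contains a point of $Z_{a,\bar y}$. So it meets the boundary of $Q$, and any point where it does can serve as $p'$. \qed
\end{proof}

The next lemma places many given records on tracks to which Lemma~\ref{lem:slide} applies. The order of its quantifiers is essential. The ends of the tracks lie on a bounded number of hypersurfaces, whose number and description do not depend on how many records are involved.

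\begin{lemma}\label{lem:tracks}
Fix a finite definable partition of $P\times(K^e)^r$, and over $\ZZ$ a number $\Delta$. There are a number $b$, over $\ZZ$ a number $q$, and a definable function $h(c,l,y)$ with values in $K$, such that for every $M$ there is an $N$ with the following property.

For all $a\in P$ and all records $x_1,\dots,x_N$ there are a parameter $c$, a part $U$, disjoint sets $A_1,\dots,A_r\subseteq[N]$ of size $M$, and tracks $J_i\ni x_i$ for $i\in\bigcup_jA_j$, such that
\begin{enumerate}
\item every end of every $J_i$ has the form $(y,h(c,l,y))$ with $l\in[b]$, and
\item $\{a\}\times J_{i_1}\times\dots\times J_{i_r}\subseteq U$ for all $i_1\in A_1,\dots,i_r\in A_r$.
\end{enumerate}
\end{lemma}

\subsection{The shrinking procedure}\label{sec:shrink}

\begin{proposition}\label{prop:shrink}
Every compressor over a tame domain has a shrinking procedure \Shrink{} that takes $O(\|L\|)$ steps.
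\end{proposition}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:comp}, \ref{prop:levels} and~\ref{prop:shrink}. We prove Proposition~\ref{prop:shrink} by induction on the number $e$ of fields, for all compressors at once. If $e=0$ there is only one record. Two entries are then replaced by one by adding their multiplicities, so $N=2$.

Let $e\ge1$. Take the partition of Lemma~\ref{lem:slide}, and obtain $b$ and $h$ from Lemma~\ref{lem:tracks}. Define a compressor on records with $e-1$ fields by
\[
\Phi'_{(a,c,l)}(y_1,\dots,y_r)=\Phi_a\big((y_1,h(c,l,y_1)),\dots,(y_r,h(c,l,y_r))\big).
\]
By induction it has a shrinking procedure with some threshold $N'$. Only now do we choose $M=r+bN'$, and we let $N$ be given by Lemma~\ref{lem:tracks}. The input is $a$ and $L=(x_1,m_1)\dots(x_N,m_N)$.

\stepbox{\textbf{Step I.} Choose $c$, $U$, the sets $A_j$ and the tracks $J_i$ as in Lemma~\ref{lem:tracks}. The entries indexed by $A_j$ form \emph{group} $j$. Each of the $m_i$ copies of $x_i$ is assigned the track $J_i$. The other $N-rM$ entries stay unchanged.}

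\noindent\emph{Complexity analysis of Step I.} A track is described by its extreme points, so the conditions of Lemma~\ref{lem:tracks} are first-order. By (F1), the choice is a definable function of $a,x_1,\dots,x_N$. It takes $O(1)$ steps.

\smallskip
Moving all copies independently could create as many distinct records as there are copies. We avoid this by letting only one copy per group be on its way at any time.

\stepbox{\textbf{Step II.} Initially all copies in the groups are \emph{waiting}. Make one copy in each group \emph{active}. While every group has an active copy, do the following.
\begin{enumerate}
\item Let $p$ be the tuple of active copies. Replace it by a tuple $p'$ on the same tracks such that $\Phi_a(p')=\Phi_a(p)$ and some $p'_j$ is an end.
\item \emph{Park} each active copy that is at an end of its track, and activate a waiting copy of its group if there is one.
\end{enumerate}
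Store the copies parked at the same end of the same track as one entry.}

The tuple $p'$ exists by Lemmas~\ref{lem:slide} and~\ref{lem:tracks}, and each replacement is a move up to permutation. When the loop stops, some group is entirely parked. Each other group has at most $M$ waiting entries and one active copy.

\smallskip
\noindent\emph{Complexity analysis of Step II.} By (F1), $p'$ is a definable function of $a$, $p$ and the tracks. Each iteration parks a copy, so Step II takes $O(\|L\|)$ steps.

\begin{example}
In Example~\ref{ex:range}, suppose the second and third groups begin with the entries $(12,5)$ and $(35,4)$. After six iterations the four copies of $35$ are parked at $30$. Two copies of $12$ are parked at $20$, one is active at $16$, and two are waiting. These nine numbers still sum to $200$.
\end{example}

\stepbox{\textbf{Step III.} Assign each parked entry to some $l\in[b]$ such that its record is $(y,h(c,l,y))$. For each $l$, delete the last field of the entries assigned to $l$. Apply the procedure for $\Phi'$ with parameter $(a,c,l)$ until fewer than $N'$ of these entries remain. Then restore the last field by $y\mapsto(y,h(c,l,y))$.}

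A move for $\Phi'_{(a,c,l)}$ lifts to a move for $\Phi_a$. So the resulting summary $L'$ satisfies $L'\approx_aL$. By the choice of $M$, its size is at most
\[
(N-rM)+(r-1)(M+1)+b(N'-1)=N-b-1<N.
\]

\noindent\emph{Complexity analysis of Step III.} There are $rM$ tracks, each with boundedly many ends. Hence there are $O(1)$ parked entries and $O(1)$ recursive calls. Each call has weight at most $\|L\|$, so Step III takes $O(\|L\|)$ steps. This proves Proposition~\ref{prop:shrink}.

\subsection{Shrinking in constant time}\label{sec:const}

For Theorem~\ref{thm:const} it suffices to shrink in $O(1)$ steps. We keep the induction on $e$. Apart from the recursive calls, only Step II depends on the weight, so we must accelerate it.

\subsubsection{The integer case.}
Let $v$ be the kernel vector of the part $U$, from the proof of Lemma~\ref{lem:slide}. An \emph{elementary move} adds $qv_j$ to the last field of the $j$-th active copy, for all $j$. It is made only when no active copy is at an end. We process each group entry by entry. An entry whose record is already an end is parked as a whole.

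Suppose $v_j\ne0$, and let the current entry of group $j$ have multiplicity $m_j$. All its copies first reach an end after the same number $T_j\ge1$ of elementary moves, and at the same place. So its progress is described by the number $u_j$ of elementary moves spent on it. Exactly $\lfloor u_j/T_j\rfloor$ copies are parked, and the active copy has been moved $u_j\bmod T_j$ times. We perform
\[
\min\{m_jT_j-u_j\mid v_j\neq0\}
\]
elementary moves at once, by updating the counters $u_j$. This uses up an entry, so Step II ends after at most $rM$ rounds of $O(1)$ steps.

All records stay in the bounding box, and definable functions grow at most linearly by (F3). Thus every number computed has absolute value $O(nW)$. This proves Theorem~\ref{thm:const}(1).

\subsubsection{The real case.}
Now the distance travelled by one copy depends nonlinearly on the positions of the others, and we cannot count moves. Instead, we move all copies of an entry together.

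\begin{lemma}\label{lem:weighted}
Let $\Phi$ be semialgebraic. There are a finite semialgebraic partition of $P\times(\RR^e)^r$ and a number $\kappa$ with the following property. Suppose $\{a\}\times\prod_jJ_j$ lies in one part, $p\in\prod_jJ_j$, and $m_1,\dots,m_r\ge\kappa$. Then there is $p'\in\prod_jJ_j$ such that some $p'_j$ is an end of $J_j$ and
\[
(p_1,m_1)\dots(p_r,m_r)\ \approx_a\ (p'_1,m_1)\dots(p'_r,m_r).
\]
Moreover, $p'$ can be chosen as a function of $a$, $p$, the $m_j$ and the tracks that is definable from the field operations and finitely many parametric integrals of semialgebraic functions.
\end{lemma}

\begin{example}
Replace the sum in Example~\ref{ex:range} by the product. The two middle entries can then be moved in any way that preserves $m_2\log t_2+m_3\log t_3$. The logarithm arises as the integral of $1/t$.
\end{example}

Let $N_1$ be the threshold of Proposition~\ref{prop:shrink} for $\Phi$. Let $N_2$ be the threshold obtained as in Section~\ref{sec:shrink} from the partition of Lemma~\ref{lem:weighted} and the constant-time procedure for $e-1$ fields. Consider a summary of size $N_1+N_2$.

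If $N_1$ entries have multiplicity below $\kappa$, apply Proposition~\ref{prop:shrink} to them. Their weight is bounded, so this takes $O(1)$ steps. Otherwise $N_2$ entries have multiplicity at least $\kappa$. Run Steps I--III on them, but activate and park whole entries, using Lemma~\ref{lem:weighted} in Step II. There are at most $rM$ iterations, and the bound on the size in Step III still holds. This proves Theorem~\ref{thm:const}(2).

\section{Extensions}\label{sec:ext}

The decision procedure of~\cite{CSW16} relies on a syntactic flatness condition. Commutativity provides a semantic counterpart: one fixed sequence of loops, each reading a constant record, exhibits all the behaviour of a reducer.

\begin{corollary}\label{cor:flat}
For two commutative reducers over the same tame domain there is a number $N$ such that they are equivalent if and only if they agree on all words $x_1^{m_1}\cdots x_N^{m_N}$, where $m_i\ge0$. Every output on a word of length $n$ is also attained on a word of length $n$ with at most $N$ distinct records.
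\end{corollary}

\begin{proof}
Apply Propositions~\ref{prop:comp} and~\ref{prop:shrink} to the product of the two reducers. \qed
\end{proof}

For the reducer that computes the first $d$ power sums, this is the degree principle~\cite{Tim03} without its sharp constant. Here the function need not be polynomial or continuous.

Our construction used a single compressor and nothing else about the reducer. This gives a dichotomy for arbitrary symmetric functions $f$ on $K^*$. Fix a tame domain. Let $c_f(n)$ be the least $k$ for which some definable $E:K^n\to K^k$ satisfies
\[
E(u)=E(v)\ \Longrightarrow\ f(uw)=f(vw)\text{ for all }w.
\]
Clearly $c_f(n)\le n$. Gray et al.~\cite{GCB97} call an aggregate \emph{algebraic} if partial results have bounded size, and \emph{holistic} otherwise. In our setting a holistic aggregate cannot save even one number.

\begin{theorem}\label{thm:gap}
For every symmetric function $f$ on $K^*$, either $c_f(n)=n$ for all $n$, or $c_f$ is bounded.
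\end{theorem}

\begin{proof}
If $c_f(r)<r$, the corresponding map, padded with zeros, is a compressor. As $f$ is symmetric, $u\approx v$ implies $f(uw)=f(vw)$ for all $w$. For fixed $n$, repeated calls of \Shrink{} turn $u\in K^n$ into a summary $L\approx u$ of size less than $N$. They use boundedly many steps and bounded counters, so $L$ is a definable function of $u$. It can be written with $2N$ numbers. Hence $c_f(n)\le2N$. \qed
\end{proof}

Finally, two hypotheses of our theorems cannot be dropped. The reducer below has an obvious merge on its states. The obstacles concern summaries made of records.

\begin{proposition}\label{prop:limits}
Consider the commutative reducer that returns the minimum, the maximum and the product of its inputs.
\begin{enumerate}
\item Over $(\ZZ,+,\times,<)$, every combiner needs summaries of size $n$ on some inputs of length $n$.
\item Over the real field, no combiner has summaries of size $O(1)$ and merges of $O(1)$ semialgebraic steps.
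\end{enumerate}
\end{proposition}

\section{Conclusion}\label{sec:concl}

For reducers with finitely many variables over a tame domain, commutativity is the only obstacle to partial aggregation. Any method that proves commutativity, such as the decision procedure of~\cite{CSW16}, therefore also certifies a combiner with small summaries and fast merges. Two questions remain open. The first is how small the threshold $N$ can be in terms of the program. The second is whether summaries of another form always allow constant size and constant time with semialgebraic steps alone.

\appendix

\section{Proofs in Section~\ref{sec:comb}}

\begin{proof}[of Proposition~\ref{prop:levels}]
We store a summary in levels $i=0,1,\dots$. Level $i$ is a list of fewer than $N$ entries with multiplicities in $[B-1]$. Its entry $(x,m)$ stands for $(x,mB^i)$. In a summary of weight $n$, the levels above $\log_Bn$ are empty. This gives the size bound.

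A merge starts with an empty carry list and treats the levels in increasing order. At level $i$, concatenate the two lists of that level and the carry. Shrink until fewer than $N$ entries remain. For each remaining entry $(x,m)$, write $m=m'+Bm''$ with $0\le m'<B$. Keep $(x,m')$ at level $i$ and put $(x,m'')$ in the new carry, omitting zero multiplicities. Stop when the carry is empty and one operand has no higher nonempty level. The higher levels of the other operand are kept in place.

Since $u\approx_{s_0}v$ implies $u^{B^i}\approx_{s_0}v^{B^i}$, every summary is related by $\approx_{s_0}$ to the records below it in the tree. By Proposition~\ref{prop:comp} we have a combiner.

The list treated at level $i$ has fewer than $3N$ entries. Its weight $W_i$ satisfies $W_i\le n$ and $W_i\le2NB+W_{i-1}/B$, so $W_i\le4NB$ by induction. Each level therefore costs $O(\min(n,B))$ steps.

A merge treats level $i$ only if both operands have weight at least $B^i$, or if level $i$ receives a nonempty carry. A binary tree with $n$ leaves has at most $n/B^i$ nodes of the first kind. There are at most $n/B^i$ merges of the second kind, because each moves weight at least $B^i$ into the levels $i,i+1,\dots$, and weight never moves down. The total cost is $\sum_i(2n/B^i)\cdot O(B)=O(nB)$. \qed
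\end{proof}

\section{Proofs in Section~\ref{sec:main}}

\begin{lemma}\label{lem:box}
Let $U_1,\dots,U_s\subseteq P\times(K^e)^r$ be definable. There are definable families $C_1(c),\dots,C_r(c)\subseteq K^e$ such that for every $M$ there are $N_1,\dots,N_r$ with the following property. Let $a\in P$, and let $X_j$ be a sequence of $N_j$ records for $j\in[r]$, with $\{a\}\times\prod_jX_j\subseteq\bigcup_\ell U_\ell$. Then there are $c$ and $\ell$ such that $\{a\}\times\prod_jC_j(c)\subseteq U_\ell$ and each $C_j(c)$ contains at least $M$ terms of $X_j$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$, take the fibres of the $U_\ell$ as the family, and let $N_1=sM$.

For $r>1$, apply (F4) to the $U_\ell$, with $x_1$ as the variable and $(a,x_2,\dots,x_r)$ as the parameter. This gives a family $C_1(c_1)$ and a function $\gamma$. Put
\[
U'_\ell=\{((a,c_1),x_2,\dots,x_r)\mid (a,x,x_2,\dots,x_r)\in U_\ell\text{ for all }x\in C_1(c_1)\}.
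\]
The induction hypothesis for the $U'_\ell$ gives families $C_2,\dots,C_r$, which do not depend on $M$. For each $M$ it also gives $N_2,\dots,N_r$. Let $N_1=M\gamma(N_2\cdots N_r)$.

Given $a$ and the $X_j$, take the cover of (F4) for $T=\{a\}\times X_2\times\dots\times X_r$. Some member $C_1(c_1)$ contains at least $M$ terms of $X_1$. Let $x$ be one of them. For each $(x_2,\dots,x_r)\in X_2\times\dots\times X_r$, the tuple $(a,x,x_2,\dots,x_r)$ lies in some $U_\ell$. By (F4) the same holds for every element of $C_1(c_1)$ in place of $x$. So $\{(a,c_1)\}\times X_2\times\dots\times X_r\subseteq\bigcup_\ell U'_\ell$. The induction hypothesis supplies $\ell$ and the parameters of $C_2,\dots,C_r$, which together with $c_1$ form $c$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tracks}]
Apply Lemma~\ref{lem:box} to the partition. Given $M$, let $N=N_1+\dots+N_r$ and split $x_1,\dots,x_N$ into sequences $X_1,\dots,X_r$. We obtain a part $U$, a parameter $c_0$, and disjoint index sets $A_j$ of size $M$, such that $x_i\in C_j(c_0)$ for $i\in A_j$ and $\{a\}\times\prod_jC_j(c_0)\subseteq U$. We choose the tracks of group $j$ inside $C_j(c_0)$, which gives condition 2. Write $F_{j,y}=\{t\mid(y,t)\in C_j(c_0)\}$.

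Over $\RR$, the set $F_{j,y}$ has boundedly many components by (F2). Each is a point or an interval. For $\varepsilon>0$, intersect each component with $[-1/\varepsilon,1/\varepsilon]$, and delete the points at distance less than $\varepsilon$ from an endpoint that does not belong to the component. What remains is empty or a compact interval. These intervals are our tracks. For small $\varepsilon$, each $x_i$ with $i\in A_j$ lies on one. Let $c=(c_0,\varepsilon)$.

Over $\ZZ$, write the families $C_j$ as in (F3), and let $q$ be a common multiple of the moduli. Let $\beta$ bound the absolute values of the last fields of the $x_i$. On a residue class modulo $q$, the congruences have constant truth values, and each inequality changes its truth value at most once. So $F_{j,y}\cap[-\beta,\beta]$ consists of boundedly many maximal progressions with difference $q$. These are our tracks. Let $c=(c_0,\beta)$.

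In both cases, the ends of all tracks above $y$ form a set that is definable from $c$ and $y$. Its size is at most a number $b$ that depends only on the families $C_j$ and on $\Delta$. Let $h(c,l,y)$ be the last field of the $l$-th lowest of these ends, or $0$ if there is none. This gives condition 1. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:weighted}]
\emph{The partition.} We use the notation $\varphi_{a,\bar y}(t)$ of Lemma~\ref{lem:slide}. Partition the space of triples $(a,\bar y,t)$ into cells on which $\Phi$ is analytic. On a cell whose fibres over $(a,\bar y)$ are open, the Jacobian of $\varphi_{a,\bar y}$ has $r-1$ rows and $r$ columns. By (F1), choose a semialgebraic nonzero vector $v$ in its kernel. Refine the partition so that on each cell with open fibres, $v$ is analytic and each $v_j$ has constant sign. Within such a fibre, $\varphi_{a,\bar y}$ is constant along the trajectories of $v$.

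Identify $\prod_jJ_j$ with a box $Q\subseteq\RR^r$. If some track is a point, take $p'=p$. Otherwise $Q$ lies in an open fibre. Choose definably an open box $I=\prod_jI_j$ that contains $Q$ and lies in this fibre. The coordinates with $v_j=0$ will stay at $p_j$. One copy of each of these records takes part, unchanged, in every move. We drop them from the notation. So from now on $j$ ranges over $[\rho]$ for some $\rho\ge1$, and no $v_j$ has a zero on $I$.

\smallskip
\emph{Additive invariants.} For a tuple $\omega$ of functions $\omega_j:I_j\to\RR$, put
\[
F_\omega(t)=\sum_j\omega_j(t_j)\,v_j(t).
\]
Let $\Omega$ be the vector space of all $\omega$ with $F_\omega=0$ on $I$. For $u\in I$ and $\lambda\in\RR^\rho$, define
\[
\omega^{u,\lambda}_j(\tau)=-\sum_{i\ne j}\lambda_i\,\frac{v_i}{v_j}\big(u[\tau/j]\big),
\]
where $u[\tau/j]$ is $u$ with its $j$-th coordinate replaced by $\tau$. These functions are analytic in $\tau$ and semialgebraic in all their data. We need two observations.

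\begin{itemize}
\item[(A)] If $\omega\in\Omega$, $u\in I$ and $\lambda_j=\omega_j(u_j)$ for all $j$, then $\omega=\omega^{u,\lambda}$. This is the equation $F_\omega(u[\tau/j])=0$. In particular, $\omega=0$ if all the values $\omega_j(u_j)$ vanish.
\item[(B)] There is a number $\kappa\ge1$, depending only on $\Phi$ and the choices made for the partition, such that $\omega^{u,\lambda}\in\Omega$ whenever $F_{\omega^{u,\lambda}}$ vanishes on a grid with $\kappa$ distinct values in each coordinate. Indeed, on an axis-parallel line in $I$ this function is analytic and belongs to a fixed semialgebraic family. So it is identically zero there, or has fewer than $\kappa$ zeros for a $\kappa$ given by (F2). Apply this to one coordinate after another.
\end{itemize}

By (A), evaluation at $p$ identifies $\Omega$ with a linear subspace of $\RR^\rho$. This subspace is first-order definable from the data. By (F1) we can therefore choose a basis $\omega^1,\dots,\omega^g$ of $\Omega$ that is semialgebraic in all the data. The case $g=0$ is allowed. Put
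\[
G_j(\tau)=\int_{p_j}^{\tau}\big(\omega^1_j(\sigma),\dots,\omega^g_j(\sigma)\big)\,d\sigma\in\RR^g.
\]

\smallskip
\emph{Orbits.} A point $\xi=(\xi_{j,i})$ of $X=\prod_jI_j^{m_j}$ gives the positions of all the copies. Define $S:X\to\RR^g$ by
\[
S(\xi)=\sum_j\sum_{i\in[m_j]}G_j(\xi_{j,i}).
\]
By (A), the components of $dS$ are linearly independent everywhere. So the level sets of $S$ are manifolds with tangent spaces $\ker dS$.

A \emph{selection} $\iota\in\prod_j[m_j]$ picks one copy of each record. Write $\xi_\iota=(\xi_{j,\iota_j})_j\in I$. Let $V_\iota$ be the vector field on $X$ that moves the selected copies with velocity $v(\xi_\iota)$ and fixes the others. Its flow preserves $S$, by the definition of $\Omega$. It also preserves $\Phi_a$ on the selected records. Call two points of $X$ members of the same \emph{orbit} if finitely many flows of these fields, forwards or backwards, lead from one to the other. Points of one orbit thus represent words related by $\approx_a$.

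We claim that each orbit is open in its level set of $S$. First, the orbit contains a point $\xi$ at which $\xi_{j,1},\dots,\xi_{j,\kappa}$ are distinct for every $j$. To reach it, follow $V_{(i,\dots,i)}$ for a short time, for $i=2,\dots,\kappa$ in turn. Each selected coordinate is strictly monotone in time, so only finitely many times must be avoided.

Let a covector $\mu=(\mu_{j,i})$ annihilate all the vectors $V_\iota(\xi)$, that is,
\[
\sum_j\mu_{j,\iota_j}\,v_j(\xi_\iota)=0\quad\text{for every selection }\iota.\tag{$*$}
\]
Put $u_j=\xi_{j,1}$ and $\lambda_j=\mu_{j,1}$. Apply $(*)$ to the selection that equals $i$ at $j$ and $1$ elsewhere. This gives $\mu_{j,i}=\omega^{u,\lambda}_j(\xi_{j,i})$ for all $j$ and $i$. Then $(*)$ says that $F_{\omega^{u,\lambda}}$ vanishes at every $\xi_\iota$. By (B), $\omega^{u,\lambda}\in\Omega$, so $\mu$ is a linear combination of the components of $dS(\xi)$. Consequently the vectors $V_\iota(\xi)$ span $\ker dS(\xi)$.

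Choose a basis among them and compose the corresponding flows. By the inverse function theorem, the orbit contains a neighbourhood of $\xi$ in the level set. Any other point of the orbit is the image of $\xi$ under a composition of flows. Such a composition is a local homeomorphism of the level set and preserves orbits. This proves the claim. As the orbits partition each level set into open sets, every connected subset of a level set lies in one orbit.

\smallskip
\emph{The choice of $p'$.} Let $Y$ be the connected component of $p$ in
\[
\Big\{t\in Q\ \Big|\ \sum_jm_jG_j(t_j)=0\Big\}.
\]
Placing all $m_j$ copies at $t_j$ maps $Y$ onto a connected subset of $S^{-1}(0)$. Hence every $p'\in Y$ satisfies the required relation $\approx_a$.

The trajectory of $\dot t_j=v_j(t)/m_j$ starting at $p$ preserves $\sum_jm_jG_j(t_j)$. It reaches the boundary of $Q$, because $|v_1|$ has a positive lower bound on the compact set $Q$. So $Y$ meets the boundary of $Q$.

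The functions $G_j$, with all their parameters, come from finitely many parametric integrals of semialgebraic functions. By (F5), the expansion of the real field by these integrals is a reduct of $\Ranexp$ and hence o-minimal. Regard the $m_j$ as real parameters. By (F2) the set $Y$ is uniformly definable in this expansion, and by (F1) so is a choice of $p'\in Y$ on the boundary of $Q$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:synth}]
The procedure of Section~\ref{sec:shrink} is specified by finite data for each number of fields $e,e-1,\dots,1$. The data are formulas for the partition and for $h$, the numbers $b$ and $N$, and over $\ZZ$ also $q$, $\Delta$ and the kernel vectors. They determine the compressors $\Phi'$ and the numbers $M$.

The data are adequate if the conclusions of Lemmas~\ref{lem:slide} and~\ref{lem:tracks} hold for these $M$ and $N$. For Theorem~\ref{thm:const}(1) we also require that each vector $v$ is nonzero and bounded by $\Delta$, and that adding $qv$ within its part preserves $\Phi$. These requirements are finitely many first-order sentences, and both theories are decidable. Adequate data exist by the two lemmas. Any real constants in them can be replaced by algebraic numbers, since the real algebraic numbers form an elementary subfield. So an enumeration finds adequate data.

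The remaining functions of the procedure are choice functions (F1), which are effective in both theories. The resulting merge is a combiner if the reducer is commutative, by Proposition~\ref{prop:comp}. Otherwise no combiner exists. \qed
\end{proof}

\section{Proofs in Section~\ref{sec:ext}}

\begin{proof}[of Proposition~\ref{prop:limits}]
(1) By the prime number theorem, for some $W\ge4$ the interval $(W/2,W]$ contains $n$ distinct primes. Use them as the input. A word with the same output has all its records in $(W/2,W]$, and each record divides the product of the primes. A product of two of the primes exceeds $W$. So the word is a permutation of the input, and a summary of it has $n$ entries.

(2) Suppose the summaries have size at most $d$ and the merges take boundedly many semialgebraic steps. Fix positive integers $m=(m_0,\dots,m_d)$. For positive reals $x=(x_0,\dots,x_d)$, summarize the $m_j$ copies of each $x_j$ separately, and then merge the $d+1$ results. The summary of the copies of $x_j$ has minimum and maximum $x_j$, so it contains no other record.

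On some nonempty open set of points $x$, all tests in this computation have the same outcomes. Hence all counters are constant there. The final entries are $(y_i(x),n_i)$ for at most $d$ indices $i$, where $y_i>0$ and
\[
\prod_iy_i(x)^{n_i}=\prod_jx_j^{m_j}.
\]
The last $d$ merges take boundedly many steps. With the counters as parameters, the $y_i$ therefore belong to a semialgebraic family that does not depend on $m$. On a smaller open ball they are analytic, and each satisfies a nonzero polynomial equation over $\RR[x]$ of total degree at most $D$, where $D$ does not depend on $m$.

Extend the $x_j$-adic valuation of $\RR(x)$ to a valuation $\nu_j$ of the field generated by the $y_i$. Two nonzero terms with different powers of $y_i$ in its equation must have equal valuation. So $\nu_j(y_i)$ is a fraction whose numerator and denominator have absolute value at most $D$. The displayed identity gives $m_j=\sum_in_i\nu_j(y_i)$ for every $j$. Thus $m$ lies in one of finitely many subspaces of $\mathbb{Q}^{d+1}$ of dimension at most $d$. These cannot contain all positive integer vectors, a contradiction. \qed
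\end{proof}

\end{document}
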